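\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\O}{\mathrm{O}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A transversality theorem for nonnegative densities with application to recovery from the second moment in cryo-EM and fluctuation X-ray scattering}
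\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second moment of a uniformly rotated 3-D structure determines its spherical harmonic expansion up to one orthogonal matrix in each degree. The problem of finding these matrices goes back to Kam. Known uniqueness theorems require either further data or a prior with finitely many parameters. We prove that nonnegativity is enough. If a body satisfies a mild and explicit asymmetry condition, then a generic smooth density on it is determined by its second moment, up to rotation and reflection, among all nonnegative measures. The body need not be known. The same holds almost surely after an arbitrarily small random perturbation of any smooth density with such a support.

As an application, we show that the sample complexity of cryo-EM for these densities scales as $\sigma^4$ with the noise level $\sigma$, in contrast to the rate $\sigma^6$ for generic bandlimited structures. We also separate mixtures of any number of conformations of distinct radii. Finally, we prove that two-point intensity correlations in fluctuation X-ray scattering determine a generic particle up to congruence.
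\end{abstract}

\section{Introduction}

\paragraph{Motivation: Kam's problem.}
Single-particle cryo-electron microscopy (cryo-EM) and fluctuation X-ray scattering (FXS) both observe many copies of a molecule in unknown orientations. Kam~\cite{kam77,kam80} proposed to avoid estimating the orientations by averaging two-point correlations of the data. For uniformly distributed orientations, the result is the second moment of a randomly rotated function on $\R^3$. This function is the molecular density in cryo-EM and the diffraction intensity in FXS.

The second moment determines the function only up to the action of the group
\[
H=\prod_{\ell\ge 0}\O(2\ell+1),
\]
with one factor for each degree of spherical harmonics. In bandlimited models of cryo-EM one therefore turns to the third moment, and the number of images must then grow as $\sigma^6$ rather than $\sigma^4$~\cite{bandeira,balanov}. The basic question is what must be known about a molecule for the second moment to suffice.

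\paragraph{Fixed priors.}
Bendory, Dym, Edidin and Suresh~\cite{bdes} formulated this as a question of \emph{transversality}: the prior set should meet the $H$-orbit of the signal only trivially. They proved that a semi-algebraic prior of suitably low dimension becomes transverse after a generic linear, affine or orthogonal transformation of the whole signal space. As they point out, this gives no information about a prior that is fixed by the application, such as a support constraint. We treat the two simplest fixed priors, nonnegativity and support. Both are infinite-dimensional.

\paragraph{A transversality theorem for nonnegative densities.}
Suppose that the support of a molecule has a single point farthest from the origin. Suppose also that it has a single point farthest from the axis through the origin and that point. We prove that the $H$-orbit of a generic density $f$ with this support contains no nonnegative measure other than the rotations and reflections of $f$. The same holds, up to sign, for signed measures with the support of $f$. The precise statements are Theorems~\ref{thm:main} and~\ref{thm:generic}, and the proofs are in Section~\ref{sec:proof}.

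The idea is to use the outermost point of the molecule as a reference. If $U\in H$ keeps $f$ nonnegative, then, up to a rotation, $U$ preserves the space of distributions on the sphere that are supported in the direction of this point. An algebraic argument shows that such a $U$ acts on the azimuth alone. The problem is thereby reduced from the sphere to the circle, where the second condition on the support settles it.

\paragraph{Applications.}
In Section~\ref{sec:cryo} we show that a least squares fit of the second moment over all nonnegative measures recovers such a molecule from $O(\sigma^4)$ cryo-EM images, and that this rate is optimal. We also treat discrete heterogeneity. In Section~\ref{sec:fxs} we prove generic uniqueness for FXS, where both the orthogonal matrices and the Fourier phases are missing.

\paragraph{Prior work.}
The orthogonal matrices have been retrieved using a homologous structure~\cite{bhamre}, two clean projections~\cite{levin}, or a second dataset with non-uniform orientations~\cite{kileel}. Without additional data, uniqueness is known for finite sums of point atoms~\cite{bkkms,beltway}, for signals that are sparse in a generic basis~\cite{sparse}, and for generic semi-algebraic priors~\cite{bdes}. Huang, Zehni, Dokmani\'c and Zhao~\cite{huang} used nonnegativity, together with a reference projection, as a numerical regularizer. For FXS, Elser~\cite{elser} argued by a constraint count for spherical particles that the data are insufficient, while the algorithm of Donatelli, Zwart and Sethian~\cite{donatelli} succeeds in practice with real-space constraints. We know of no earlier uniqueness theorem for either problem whose only prior is nonnegativity and which applies to generic continuous densities.

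\section{A transversality theorem for nonnegative densities}\label{sec:main}

A \emph{measure} on $\R^3$ will mean a finite real Borel measure with compact support. A \emph{density} is a nonzero, nonnegative, continuous function with compact support. We write $\check\mu$ for the image of $\mu$ under $x\mapsto -x$, and $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu(x)$. The autocorrelation of $\mu$ is $A_\mu=\mu*\check\mu$.

\paragraph{The second moment.}
The second moment of $\mu$ is the measure on $\R^3\times\R^3$ given by
\[
m_2(\mu)=\int_{\SO(3)}R\mu\otimes R\mu\;dR .
\]
The $\SO(3)$-orbit of a pair $(x,y)$ is determined by $(|x|,|y|,x\cdot y)$. Thus $m_2(\mu)$ is equivalent to the image of $\mu\otimes\mu$ under these three functions. In particular, it is $\O(3)$-invariant and it determines $\mu(\{0\})^2$.

For $\eta\in C_c(0,\infty)$, define a measure $\mu_\eta$ on $S^2$ by
\[
\langle\mu_\eta,h\rangle=\int\eta(|x|)\,h(x/|x|)\,d\mu(x).
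\]
Let $V_\ell$ be the space of real spherical harmonics of degree $\ell$, let $P_\ell$ be the projection onto it, and let $L_\ell$ be the Legendre polynomial. By the addition theorem,
\begin{equation}\label{eq:gram}
\langle P_\ell\mu_\eta,P_\ell\mu_{\eta'}\rangle=\frac{2\ell+1}{4\pi}\int\eta(|x|)\,\eta'(|y|)\,L_\ell\Big(\frac{x\cdot y}{|x||y|}\Big)\,dm_2(\mu)(x,y).
\end{equation}
An element $U=(U_\ell)$ of $H=\prod_\ell\O(V_\ell)$ preserves every Sobolev norm on $S^2$, so it acts on smooth functions and on distributions. Two families of vectors with the same Gram matrix differ by an orthogonal map. Hence \eqref{eq:gram} gives Kam's description of the ambiguity: for measures with no atom at the origin,
\begin{equation}\label{eq:kam}
m_2(g)=m_2(f)\iff\text{there is $U\in H$ with $g_\eta=Uf_\eta$ for all $\eta$.}
\end{equation}

\paragraph{Pointed sets.}
Our first hypothesis concerns the shape of the molecule.

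\begin{definition}
A compact set $K\subset\R^3$ is \emph{pointed} if the following hold.
\begin{enumerate}
\item[(P1)] The maximum of $|x|$ on $K$ is attained at exactly one point $p\neq0$.
\item[(P2)] Some circle of positive radius with axis $\R p$ meets $K$ in a nonempty set that lies in an arc of angle less than $\pi/2$.
\end{enumerate}
A set $K=-K$ is \emph{bipointed} if the maximum is attained at exactly two points $\pm p$ and (P2) holds.
\end{definition}

Condition (P2) holds whenever a single point of $K$ is farthest from the axis. As an example, let $K$ be a space-filling model, namely a union of three or more balls of equal radius with centers $x_j$. For almost every choice of centers, the norms $|x_j|$ are distinct, the heights $x_j\cdot p$ are distinct, and some center is off the axis. The points of $K$ farthest from the axis then lie at distinct heights, so $K$ is pointed. The same argument, applied to the centers $x_i-x_j$, shows that $K-K$ is bipointed.

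\paragraph{Complete densities.}
Our second hypothesis says that nearby spherical shells of the density span as much as their supports allow.

\begin{definition}\label{def:complete}
A density $f$ is \emph{complete} if, for every open interval $I\subset(0,\infty)$ and every $h\in C^\infty(S^2)$, the condition
\begin{equation}\label{eq:ann}
\int_{S^2}f(r\omega)h(\omega)\,d\omega=0\quad\text{for all }r\in I
\end{equation}
implies that $f(r\omega)h(\omega)=0$ for all $r\in I$ and $\omega\in S^2$. An even density is \emph{evenly complete} if this implication holds for every even $h$.
\end{definition}

\paragraph{Generic densities.}
We use two notions of genericity. For the first, let $K$ be a \emph{body}, meaning the closure of a nonempty bounded open set. Let $\cC(K)$ be the set of smooth nonnegative functions on $\R^3$ supported in $K$. It is a complete metric space in the $C^\infty$ topology. A property holds for \emph{generic} $f\in\cC(K)$ if it holds outside a countable union of nowhere dense sets.

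For the second, let $(e_k)_{k\in\ZZ^3}$ be the real orthonormal Fourier basis of the torus $(\R/2\pi\ZZ)^3$, indexed so that $e_k$ and $e_{-k}$ are the cosine and sine of frequency $k$. Given $\kappa>0$ and $s>9/2$, consider the Gaussian field of Mat\'ern type
\begin{equation}\label{eq:G}
G=\sum_{k\in\ZZ^3}a_k\gamma_ke_k,\qquad a_k=\kappa(1+|k|^2)^{-s/2},
\end{equation}
where the $\gamma_k$ are independent standard Gaussians. If $f_0$ is a smooth density supported in the open unit ball, we call $f=f_0e^{G}$ a \emph{random perturbation} of $f_0$. It has the same support as $f_0$. The amplitude $\kappa$ may be arbitrarily small and the smoothness $s$ arbitrarily large.

\paragraph{Statements of the main results.}
The first theorem gives uniqueness under the two hypotheses. The second shows that completeness is generic in both senses.

\begin{theorem}[Main theorem, transversality]\label{thm:main}
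Let $f$ be a density with support $K$, and let $g$ be a measure with $m_2(g)=m_2(f)$.
\begin{enumerate}
\item If $K$ is pointed, $f$ is complete and $g\ge0$, then $g=Rf$ for some $R\in\O(3)$.
\item If $K$ is pointed, $f$ is complete and $\supp g\subset K$, then $g=\pm Rf$ for some $R\in\O(3)$.
\item If $f$ and $g$ are even, $K$ is bipointed, $f$ is evenly complete and $g\ge0$, then $g=Rf$ for some $R\in\O(3)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Main theorem, genericity]\label{thm:generic}\leavevmode
\begin{enumerate}
\item Let $f$ be a random perturbation of any smooth density $f_0$. Almost surely, $f$ is complete and $A_f$ is evenly complete.
\item Let $K$ be any body. For generic $f\in\cC(K)$, the support of $f$ is $K$, $f$ is complete, and $A_f$ is evenly complete.
\end{enumerate}
\end{theorem}

\paragraph{The need for asymmetry.}
Condition (P2) cannot be omitted. Let $f_0$ be invariant under rotations about an axis, for example a bump on an off-center ball, and let $f=f_0e^G$. Let $f^{(m)}$ be the component of $f$ of azimuthal frequency $\pm m$. It is nonzero by completeness, and $|f^{(m)}|\le Cf_0\le C'f$. Rotate $f^{(1)},\dots,f^{(4)}$ about the axis through four independent small angles. This is the action of an element of $H$, and it preserves nonnegativity and the support. We obtain a four-dimensional family of densities with the same second moment, which cannot lie in a single orbit of $\O(3)$.

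\paragraph{The need for completeness.}
Let $w_1,w_2$ be smooth nonnegative bumps on a short arc of the circle, neither of which has a center of symmetry. In spherical coordinates, consider
\[
f=f_1+\beta(r,\theta)\,(w_1*w_2)(\varphi),\qquad g=f_1+\beta(r,\theta)\,(w_1*\check w_2)(\varphi),
\]
where $\beta$ is a bump supported off the axis, and $f_1$ is a spherical bump centered on the axis and supported at larger radii. Both supports are pointed. The two convolutions have the same Fourier magnitudes, so $m_2(f)=m_2(g)$. A congruence would fix the outermost point and hence act on $\varphi$ alone, so $g\notin\O(3)f$.

\paragraph{The implication of the genericity assumption.}
Our results concern the continuous model. Functions that are bandlimited in the angular variables, and finite sums of radial atoms, are never complete, so the theorems do not apply to them. There is also no conflict with the rate $\sigma^6$ of~\cite{bandeira,balanov}. A nonzero bandlimited shell is supported on the whole sphere, so bandlimiting removes the information that we use. The proof relies on arbitrarily fine detail of $f$. It gives neither an effective stability estimate nor an efficient algorithm.

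\paragraph{Context of the transversality theorem.}
The use of extreme points of a support as references is an old idea in phase retrieval~\cite{fienup}. Definition~\ref{def:complete} is a localized form of the statistical notion of completeness, applied to the law of the direction given the radius. That notion is known to be generic in other settings~\cite{andrews}. The step that connects these ideas to Kam's problem is Lemma~\ref{lem:tip} below.

\section{Cryo-EM}\label{sec:cryo}

Let $f$ be a density supported in the unit ball. We observe
\begin{equation}\label{eq:cryo}
y_i=T(R_if)+\sigma\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $T$ integrates along the third coordinate, the $R_i$ are uniform on $\SO(3)$, and the $\varepsilon_i$ are Gaussian white noises on the unit disk $D$. All of these random variables are independent.

\subsection{The second moment of cryo-EM}
By the Fourier slice theorem, the second moment of a clean image is
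\[
C_f(\xi,\xi')=\E\big[\widehat{T(Rf)}(\xi)\,\widehat{T(Rf)}(\xi')\big]=\widehat{m_2(f)}\big((\xi,0),(\xi',0)\big),\qquad\xi,\xi'\in\R^2.
\]
Any two vectors of $\R^3$ can be rotated into the plane $\R^2\times\{0\}$, so $C_f$ and $m_2(f)$ determine each other~\cite{kam80}. An unbiased estimate of $C_f$ is
\[
\widetilde C(\xi,\xi')=\frac1n\sum_{i=1}^n\widehat y_i(\xi)\,\widehat y_i(\xi')-\sigma^2\,\widehat{1_D}(\xi+\xi').
\]

\subsection{Main result for cryo-EM}
Theorems~\ref{thm:main} and~\ref{thm:generic} immediately give the following.

\begin{theorem}\label{thm:cryo}
Let $K$ be a pointed body. Let $f$ be a generic element of $\cC(K)$, or almost any random perturbation of a smooth density with support $K$. Then $C_f$ determines $f$ among all nonnegative measures, up to rotation and reflection.
\end{theorem}

Let $\|\cdot\|$ be the $L^2$ norm with weight $e^{-|\xi|^2-|\xi'|^2}$. Let $\widetilde f$ minimize $\|C_g-\widetilde C\|$ over all nonnegative measures $g$ on the closed unit ball. This estimator does not use $K$. We measure the error up to frequency $\Omega$ by
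\[
d_\Omega(g,f)=\min_{R\in\O(3)}\ \sup_{|\xi|\le\Omega}\big|\widehat g(\xi)-\widehat{Rf}(\xi)\big|.
\]

\begin{corollary}[The sample complexity of cryo-EM under nonnegativity]\label{cor:sample}
Consider the model \eqref{eq:cryo} with $\sigma\ge1$, where $f$ is complete and has pointed support.
\begin{enumerate}
\item For all $\Omega,\epsilon>0$ there is a constant $C=C(f,\Omega,\epsilon)$ such that
\[
\PP\big(d_\Omega(\widetilde f,f)>\epsilon\big)\le C\sigma^4/n .
\]
\item Let $f'$ be any density with the same rotational average as $f$, for example that average itself. If $n/\sigma^4$ stays bounded, no test distinguishes $f$ from $f'$ with error probabilities tending to zero.
\end{enumerate}
\end{corollary}

\begin{proof}
If $g\ge0$ is supported in the unit ball, then $\operatorname{Re}C_g\ge\cos(1)\,g(\R^3)^2$ for $|\xi|,|\xi'|\le1/2$. Hence a bound on $\|C_g\|$ confines $g$ to a weakly compact set, on which $g\mapsto C_g$ and $g\mapsto d_\Omega(g,f)$ are continuous. In particular, $\widetilde f$ exists. By compactness and Theorem~\ref{thm:main}, there is $\delta>0$ such that $\|C_g-C_f\|\le2\delta$ implies $d_\Omega(g,f)\le\epsilon$. Now
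\[
\|C_{\widetilde f}-C_f\|\le2\|\widetilde C-C_f\|,\qquad \E\|\widetilde C-C_f\|^2=O(\sigma^4/n),
\]
and the first part follows from Markov's inequality.

The second part is the standard $\chi^2$ argument~\cite{bnr,abbe}. Subtract the common mean from the observations. The clean images become bounded, centered random elements $X,X'$ of $L^2(D)$. Let $\Lambda,\Lambda'$ be the likelihood ratios of one observation with respect to pure noise, and let $\E_0$ denote expectation under pure noise. Jensen's inequality gives $\Lambda\ge e^{-C/\sigma^2}$. With subscripts denoting independent copies,
\[
\E_0(\Lambda-\Lambda')^2=\E\Big[e^{\langle X_1,X_2\rangle/\sigma^2}-2e^{\langle X_1,X_2'\rangle/\sigma^2}+e^{\langle X_1',X_2'\rangle/\sigma^2}\Big]=O(\sigma^{-4}),
\]
since the terms of order zero and one vanish. Thus $\chi^2=\E_0[(\Lambda-\Lambda')^2/\Lambda]=O(\sigma^{-4})$. By Cauchy--Schwarz, every event $E$ satisfies $\PP_{f'}(E)^2\le(1+\chi^2)^n\,\PP_f(E)$, and the factor $(1+\chi^2)^n$ is bounded.
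\end{proof}

\subsection{Conformational variability}
If conformation $f_j$ occurs with probability $w_j$, the images yield $\sum_jw_jm_2(f_j)$. Define the \emph{radius} of a measure to be the maximum of $|x|$ on its support.

\begin{corollary}
Let $f_1,\dots,f_J$ be complete densities of mass one with pointed supports and strictly decreasing radii. Let $g_1,\dots,g_{J'}$ be any probability measures with strictly decreasing radii. If
\[
\sum_jw_j\,m_2(f_j)=\sum_jw'_j\,m_2(g_j)
\]
with positive weights, then $J=J'$, $w_j=w_j'$ and $g_j\in\O(3)f_j$ for all $j$.
\end{corollary}

\begin{proof}
Put $f=\sqrt{w_1}f_1$ and $g=\sqrt{w_1'}g_1$. Comparing the supports of the two sums shows that $f$ and $g$ have the same radius. Let $I\subset(0,\infty)$ be an open interval that contains this radius and lies above all the other radii. By \eqref{eq:gram},
\[
\langle P_\ell f_\eta,P_\ell f_{\eta'}\rangle=\langle P_\ell g_\eta,P_\ell g_{\eta'}\rangle\qquad\text{for }\eta\in C_c(I),\ \eta'\in C_c(0,\infty).
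\]
A nonzero spherical harmonic does not vanish on an open set. So, by completeness, the vectors $P_\ell f_\eta$ with $\eta\in C_c(I)$ span $V_\ell$. There is $U_\ell\in\O(V_\ell)$ that maps them to the vectors $P_\ell g_\eta$, and the displayed identity then gives $P_\ell g_{\eta'}=U_\ell P_\ell f_{\eta'}$ for all $\eta'$. Neither sum has an atom at $(0,0)$, so $m_2(g)=m_2(f)$ by \eqref{eq:kam}. Theorem~\ref{thm:main} gives $g\in\O(3)f$, and comparing masses gives $w_1=w_1'$. Subtract this term and repeat.
\end{proof}

\section{Fluctuation X-ray scattering}\label{sec:fxs}

An FXS experiment measures the intensity correlation
\[
X_f(\xi,\xi')=\int_{\SO(3)}|\widehat f(R\xi)|^2\,|\widehat f(R\xi')|^2\,dR
\]
for $\xi,\xi'$ in an open piece of the Ewald sphere~\cite{kam77,donatelli}. The rotations of these pairs fill a subset of $\R^6$ with nonempty interior, and $X_f$ is real analytic. We may therefore regard $X_f$ as known everywhere. It is unchanged when $f$ is translated, rotated or reflected.

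\begin{theorem}\label{thm:fxs}
Let $K$ be a body such that $K-K$ is bipointed.
\begin{enumerate}
\item Let $f$ be a random perturbation of a smooth density with support $K$. Almost surely, every nonnegative measure $g$ with $X_g=X_f$ satisfies $|\widehat g|=|\widehat{Rf}|$ for some $R\in\O(3)$.
\item For generic $f\in\cC(K)$, every nonnegative measure $g$ with $X_g=X_f$ is a translate of $Rf$ for some $R\in\O(3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\widehat{A_f}=|\widehat f|^2$, the function $X_f$ is the Fourier transform of $m_2(A_f)$. The autocorrelations $A_f$ and $A_g$ are even and nonnegative, and $A_f$ has support $K-K$. In both parts, Theorem~\ref{thm:generic} and the third part of Theorem~\ref{thm:main} give $A_g=RA_f$, that is, $|\widehat g|=|\widehat{Rf}|$. For the second part, apply Theorem~\ref{thm:phase} of the appendix to $R^{-1}g$.
\end{proof}

The last step is ordinary Fourier phase retrieval. We prove it for generic densities only, which is why the first part stops at the diffraction intensity.

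\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:generic}}\label{sec:proof}

\subsection{The tip lemma}
We use spherical coordinates $(\theta,\varphi)$ with pole $o=(0,0,1)$. Let $\cT_m\subset L^2(S^1)$ be the span of $\cos m\varphi$ and $\sin m\varphi$, with norm $|\cdot|$. Put
\[
\lambda=\ell(\ell+1),\qquad q_m(\lambda)=\prod_{j=0}^{m-1}\big(\lambda-j(j+1)\big).
\]
Then $q_m(\lambda)=(\ell+m)!/(\ell-m)!$ for $m\le\ell$, and $q_m(\lambda)=0$ for $m>\ell$. Recall that $L_\ell^{(m)}(1)=q_m(\lambda)/(2^mm!)$, and that there is an orthogonal decomposition
\[
V_\ell=\bigoplus_{m=0}^{\ell}N_{\ell m}\cT_m,\qquad N_{\ell m}(\theta)=\sqrt{\frac{2\ell+1}{2q_m(\lambda)}}\,\sin^m\theta\;L_\ell^{(m)}(\cos\theta),
\]
in which each map $t\mapsto N_{\ell m}t$ is an isometry.

\begin{lemma}[The tip lemma]\label{lem:tip}
Let $\mathcal L$ be an infinite set of degrees and let $U\in H$. Suppose that for every distribution $u$ supported at $o$ there is a distribution $v$ supported at $o$ with $U_\ell P_\ell u=P_\ell v$ for all $\ell\in\mathcal L$. Then there are maps $W_m\in\O(\cT_m)$, independent of $\ell$, such that
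\begin{equation}\label{eq:W}
U_\ell(N_{\ell m}t)=N_{\ell m}\,W_mt\qquad\text{for all }\ell\in\mathcal L,\ m\le\ell,\ t\in\cT_m.
\end{equation}
\end{lemma}

\begin{proof}
We first describe the distributions supported at $o$. Consider the smooth functions $\sin^m\theta\,(\cos\theta-1)^j\,t(\varphi)$, where $m,j\ge0$ and $t$ runs over an orthonormal basis of $\cT_m$. In the coordinates $(x_1,x_2)$, the lowest Taylor term of such a function is a harmonic polynomial of degree $m$ times $(-(x_1^2+x_2^2)/2)^j$. These terms form a basis of $\R[x_1,x_2]$. Hence every smooth function has a unique formal expansion at $o$ in these functions, and the coefficient functionals form a basis of the distributions supported at $o$.

Taylor's formula for $L_\ell^{(m)}$ at $1$ gives
\[
N_{\ell m}t=\sqrt{(2\ell+1)q_m(\lambda)}\;\sum_{j\ge0}c_{m,j}\,\frac{q_{m+j}}{q_m}(\lambda)\,\sin^m\theta\,(\cos\theta-1)^j\,t,
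\]
where $c_{m,j}>0$ does not depend on $\ell$. The quotient $q_{m+j}/q_m$ is a polynomial of degree exactly $j$. It follows that the distributions supported at $o$ are exactly those of the form
\begin{equation}\label{eq:point}
P_\ell u=\sqrt{2\ell+1}\,\sum_{m\le\ell}\sqrt{q_m(\lambda)}\,N_{\ell m}\,b_m(\lambda),
\end{equation}
where the $b_m$ are $\cT_m$-valued polynomials, only finitely many of them nonzero.

Fix $m$ and $t\in\cT_m$. Let $u$ be the distribution whose $m$-th polynomial is the constant $t$ and whose other polynomials vanish. Let $(b_n)$ be the polynomials of the corresponding $v$. Since $U_\ell$ is an isometry,
\[
\sum_n q_n(\lambda)\,|b_n(\lambda)|^2=q_m(\lambda)\,|t|^2
\]
for infinitely many $\lambda$, and hence as polynomials. A nonzero term on the left has degree $n+2\deg b_n$ and a positive leading coefficient, so leading terms cannot cancel. Therefore $b_n=0$ for $n>m$, and $b_m$ is constant.

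The first conclusion shows that, for $\ell\in\mathcal L$, the map $U_\ell$ preserves $\bigoplus_{n\le m}N_{\ell n}\cT_n$ for every $m\le\ell$. Being orthogonal, it then preserves each summand. Hence $U_\ell(N_{\ell m}t)=N_{\ell m}b_m$, and we set $W_mt=b_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We prove the three parts together, and call the third the \emph{even case}. Since $f$ has no atom at the origin, neither does $g$. Choose coordinates so that $p=r_0o$ with $r_0>0$.

\paragraph{Aligning the outermost points.}
Suppose that $g\ge0$. For a nonnegative measure $\mu$, the image of $\mu\otimes\mu$ under $(|x|,|y|,x\cdot y)$ has support equal to the image of $\supp\mu\times\supp\mu$. This set is the same for $f$ and $g$. Thus $g$ has radius $r_0$, and any two points of $\supp g$ of norm $r_0$ have inner product $r_0^2$, or $\pm r_0^2$ in the even case. After rotating $g$ we may assume that
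\begin{equation}\label{eq:tip}
\supp g\cap\{|x|\ge r_0\}\subset\{p\}\qquad(\text{or }\{\pm p\}\text{ in the even case}).
\end{equation}
If instead $\supp g\subset K$, then \eqref{eq:tip} holds by hypothesis. Fix $U$ as in \eqref{eq:kam}.

\paragraph{Reduction to the azimuth.}
Let $h\in C^\infty(S^2)$ vanish near $o$. By \eqref{eq:tip} and compactness, there is an open interval $I\ni r_0$ such that $h(x/|x|)=0$ whenever $x\in\supp g$ and $|x|\in I$. Then
\[
\langle f_\eta,U^Th\rangle=\langle g_\eta,h\rangle=0\qquad\text{for all }\eta\in C_c(I).
\]
By completeness, $U^Th$ vanishes on the open set $\{\omega: f(r\omega)>0\text{ for some }r\in I\}$. The point $o$ lies in the closure of this set, so $U^Th$ vanishes at $o$ to infinite order. Consequently, if $u$ is supported at $o$, then $\langle Uu,h\rangle=\langle u,U^Th\rangle=0$. This shows that $Uu$ is supported at $o$, and Lemma~\ref{lem:tip} gives \eqref{eq:W} for all $\ell$.

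In the even case we apply this argument to even $h$ vanishing near $\pm o$, noting that $U$ preserves parity. It shows that the even distribution $U(u+\check u)$ is supported in $\{\pm o\}$. It therefore equals $v+\check v$ with $v$ supported at $o$, and the lemma applies with $\mathcal L$ the set of even degrees. For odd $\ell$ we have $P_\ell f_\eta=P_\ell g_\eta=0$, so we may redefine $U_\ell$ by \eqref{eq:W}. Thus \eqref{eq:W} holds for all $\ell$ in every case.

The operator $W=\bigoplus_mW_m$ acts on smooth functions and on distributions on the circle. The functions $N_{\ell m}$ with $\ell\ge m$ span $\sin^m\theta\cdot\R[\cos\theta]$, whose uniform closure contains $C_c(0,\pi)$. Hence \eqref{eq:kam} and \eqref{eq:W} imply that
\begin{equation}\label{eq:az}
\int\eta(r)\,\beta(\theta)\,t(\varphi)\,dg=\int\eta(r)\,\beta(\theta)\,(W^Tt)(\varphi)\,f\,dx
\end{equation}
for $\eta\in C_c(0,\infty)$, $\beta\in C_c(0,\pi)$ and $t\in\cT_m$. By summing Fourier series, \eqref{eq:az} holds for all $t\in C^\infty(S^1)$.

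\paragraph{Localizing $g$ in the azimuth.}
By (P2) and compactness, there are small open intervals $I$ and $J$ with the following properties. The ring $\{r\in I,\ \theta\in J\}$ contains the circle in (P2), and the azimuths of the points of $K$ in the ring lie in a closed arc of angle less than $\pi/2$. In the even case the circle is not equatorial, since otherwise it would meet $K$ in antipodal points. In that case we choose $J$ disjoint from $\pi-J$.

We claim that the restriction of $g$ to the ring is carried by azimuths in a closed arc $\Sigma$ of angle less than $\pi$. This is clear if $\supp g\subset K$. If $g\ge0$, choose $\eta,\beta\ge0$ that are positive exactly on $I$ and $J$. Let $\nu$ and $\nu'$ be the images of $\eta\beta f$ and $\eta\beta g$ under the azimuth. By \eqref{eq:az}, $\nu'=W\nu$. So these nonnegative measures have the same Fourier magnitudes and the same autocorrelation, and their supports have the same difference set. Thus $\supp\nu'$ has diameter less than $\pi/2$, which proves the claim.

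\paragraph{Identifying $W$.}
Since the ring meets $K$, there are $r_*\in I$, $\theta_*\in J$ and a nonempty open arc $\Sigma_0$ such that $f(r_*,\theta_*,\varphi)>0$ for $\varphi\in\Sigma_0$. Choose $\beta\in C_c^\infty(J)$ with $\beta(\theta_*)=1$. Let $t\in C^\infty(S^1)$ vanish on $\Sigma$. By \eqref{eq:az}, the function $h=\beta\cdot W^Tt$ satisfies \eqref{eq:ann}. Completeness then gives $W^Tt=0$ on $\Sigma_0$. In the even case we apply completeness to $h+\check h$, which also satisfies \eqref{eq:ann} and agrees with $h$ for $\theta\in J$.

It follows that for $\varphi\in\Sigma_0$ the distribution $w=W\delta_\varphi$ is supported in $\Sigma$. Its Fourier coefficients have modulus one, so $w*\check w=\delta_0$ on the circle. Because $\Sigma$ has angle less than $\pi$, the same identity holds after lifting $w$ to the line. By the Titchmarsh convolution theorem, $w$ is supported at a single point $\varphi'$. Its Fourier coefficients are bounded, so $w=c\,\delta_{\varphi'}$, where $c=W_0=\pm1$ does not depend on $\varphi$.

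The orthogonal map $cW_1$ of the plane $\cT_1$ is induced by an isometry $\varrho$ of the circle. Projecting the identity $cW\delta_\varphi=\delta_{\varphi'}$ onto $\cT_1$ gives $\varphi'=\varrho(\varphi)$. Thus $cW$ and $\varrho$ act in the same way on $\delta_\varphi$ for all $\varphi\in\Sigma_0$. The projections of these measures span every $\cT_m$, so $cW$ is the action of $\varrho$. By \eqref{eq:W}, $U=cR$, where $R\in\O(3)$ fixes $o$ and acts on the azimuth by $\varrho$. Hence $g=cRf$, and $c=1$ if $g\ge0$. \qed

\begin{remark}
The proof uses the continuity and completeness of $f$ only near two spheres: the one through $p$ and the one containing the circle in (P2). In the first part of the theorem, $f$ may be an arbitrary nonnegative measure elsewhere.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:generic}}
We test the shells against a rapidly oscillating radial weight. Conditionally on the low frequencies of $G$, the result behaves like white noise on the sphere, and so it cannot stay orthogonal to any $h$.

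We treat $f$ and $A_f$ together. Put
\[
(F,F_*)=(f,f_0^2)\ \text{ if }d=1,\qquad (F,F_*)=(A_f,A_{f_0^2})\ \text{ if }d=2.
\]
The functions $F$ and $F_*$ are positive on the same set, which lies in $\{|x|<2\}$. Let $\cS$ be the Sobolev space on $S^2$ with norm $\|h\|_{\cS}=\|(1-\Delta)h\|_2$, restricted to even functions if $d=2$. We write $\|\cdot\|$ for the dual norm. We will prove the implication of Definition~\ref{def:complete} for $F$ and all $h\in\cS$.

Fix $\eta\in C_c^\infty(0,3)$ and an integer $M$. Define a continuous seminorm on $\cS$ by
\[
|h|_*^2=\int F_*(x)\,\eta(|x|)^2\,h(x/|x|)^2\,dx .
\]
Fix $\delta>0$ with $2s\delta<s-9/2$. For a large integer $N$ set
\[
\tau=N^{1+\delta},\qquad\psi(x)=\eta(|x|)\cos(\tau|x|)\,h(x/|x|),\qquad Z_N(h)=\tau^{ds}\int F\psi\,dx .
\]
Split \eqref{eq:G} as $G=G_\le+G_>$ according to whether $|k|\le N$ or $|k|>N$. Let $\cF_N$ be the $\sigma$-algebra generated by the $\gamma_k$ with $|k|\le N$, and put
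\[
b=f_0e^{G_\le},\qquad B_N=\sum_{|k|\le N}a_k|\gamma_k|.
\]
The increasing limit $B_\infty$ is finite almost surely. Constants below may depend on $f_0,\kappa,s,\delta,\eta,M$, but not on $N$, on $h$ or on the outcome. A quantity is \emph{negligible} if it is at most $C_jN^{-j}\|h\|_2$ for every $j$.

\paragraph{An oscillatory integral.}
Call a function $w$, depending on $N$, \emph{slow} if $|\partial^\alpha w|\le C_\alpha N^{|\alpha|}$ for all $\alpha$ on the set $\{|x|\in\supp\eta\}$. On the event $\{B_N\le M\}$, the function $b$, all of its translates, and $A_b$ are slow, with uniform constants. If $w$ is slow, then
\begin{equation}\label{eq:osc}
\int w(x)\,e^{ik\cdot x}\,\psi(x)\,dx\quad\text{is negligible, uniformly for }|k|\le\tau/2 .
\end{equation}
Indeed, on the ray $x=r\omega$ the phases $r(k\cdot\omega\pm\tau)$ have slope at least $\tau/2$ in absolute value. Each integration by parts in $r$ gains a factor $N/\tau=N^{-\delta}$, and $h$ is never differentiated.

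\paragraph{The leading term.}
Put $\Phi=b\psi$ if $d=1$, and $\Phi(x,y)=b(x)b(y)\psi(x-y)$ if $d=2$. We regard $\Phi$ as a function on the $d$-th power of the torus, and define
\[
Q_N(h)=\tau^{ds}\int\Phi\;G_>^{\otimes d}.
\]
We claim that
\begin{equation}\label{eq:lin}
\|Z_N-Q_N\|\,1_{\{B_\infty\le M\}}\to0\quad\text{in probability.}
\end{equation}
On $\{B_\infty\le M\}$ we have $f=b+bG_>+\rho$ with $|\rho|\le Cf_0G_>^2$. Since $\E G_>(x)^2=O(N^{3-2s})$, we have $\|G_>\|_4=O(N^{3/2-s})$ in probability. Substitute this decomposition into $\int f\psi$ if $d=1$, and into $\int A_f\psi=\iint f(x)f(y)\psi(x-y)\,dx\,dy$ if $d=2$. The terms in which some copy of $f$ is replaced by $b$ are negligible by \eqref{eq:osc}. The term in which every copy is replaced by $bG_>$ gives $Q_N$. By the Cauchy--Schwarz and Young inequalities, the remaining terms are bounded by $C\|G_>\|_4^{d+1}\|h\|_2$. This proves \eqref{eq:lin}, because
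\[
\tau^{ds}N^{(d+1)(3/2-s)}=N^{ds\delta-s+3(d+1)/2}\to0 .
\]

\paragraph{Conditional moments.}
We work on the event $\{B_N\le M\}\in\cF_N$. The conditional mean of $Q_N(h)$ is zero if $d=1$. If $d=2$, it equals $\tau^{2s}\int A_b\Gamma\psi$, where
\[
\Gamma(z)=(2\pi)^{-3}\sum_{|k|>N}a_k^2\cos(k\cdot z)
\]
is the covariance of $G_>$. The corresponding sum over all $k$ is a multiple of the kernel of $(1-\Delta)^{-s}$ on the torus, which is smooth off $2\pi\ZZ^3$. The sum over $|k|\le N$ is slow. Hence $\Gamma$ is slow, and the mean is negligible by \eqref{eq:osc}.

Let $\Phi_{k_1\dots k_d}$ be the coefficients of $\Phi$ in the product Fourier basis. For $d=2$ the kernel $\Phi$ is symmetric, because $h$ is even. Therefore, in both cases,
\begin{equation}\label{eq:var}
\Var\big(Q_N(h)\mid\cF_N\big)=d!\,\tau^{2ds}\sum_{|k_1|,\dots,|k_d|>N}a_{k_1}^2\cdots a_{k_d}^2\,\Phi_{k_1\dots k_d}^2 .
\end{equation}
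The part of $\Phi$ with some $|k_i|\le\tau/2$ has negligible $L^2$ norm. To see this, apply \eqref{eq:osc} in the $i$-th variable, with the other variable fixed if $d=2$, and sum over the $O(\tau^3)$ values of $k_i$. For $|k|>\tau/2$ we have $\tau^sa_k\le C$. Since $\|\Phi\|_2\le C\|h\|_2$, we get $\E[Q_N(h)^2\mid\cF_N]\le C\|h\|_2^2$. Sum this over an orthonormal basis of $\cS$ consisting of spherical harmonics. As $\sum_\ell(2\ell+1)(1+\ell(\ell+1))^{-2}$ converges,
\begin{equation}\label{eq:upper}
\E\big[\|Q_N\|^2\mid\cF_N\big]\le C .
\end{equation}

Now fix a smooth $h$ with $|h|_*>0$. For $|k|\ge2\tau$, the phases $k\cdot x\pm\tau|x|$ have gradient of length at least $|k|/2$, and their higher derivatives are $O(|k|)$ on the support of $\psi$. Integration by parts bounds the integral in \eqref{eq:osc} by $C_{j,h}(N/|k|)^j$ for every $j$. So the part of $\Phi$ with some $|k_i|\ge2\tau$ also tends to zero in $L^2$, uniformly in the outcome. On the remaining frequencies $\tau^sa_k$ is bounded below. Moreover, by the Riemann--Lebesgue lemma,
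\[
\|\Phi\|_2^2\ge e^{-2dM}\int F_*\psi^2\,dx\longrightarrow\tfrac12e^{-2dM}|h|_*^2 .
\]
By \eqref{eq:var}, there are a constant $c>0$ independent of $h$, and a deterministic $N_0(h)$, such that
\begin{equation}\label{eq:lower}
\E\big[Q_N(h)^2\mid\cF_N\big]\ge2c^2|h|_*^2\qquad\text{for }N\ge N_0(h).
\end{equation}

\paragraph{Excluding all annihilators.}
A polynomial $Q$ of degree at most two in Gaussian variables satisfies $\E Q^4\le81(\E Q^2)^2$, by hypercontractivity. The Paley--Zygmund inequality then gives $\PP(Q^2\ge\frac12\E Q^2)\ge1/324$. Combine this with \eqref{eq:lower}, \eqref{eq:upper} and Markov's inequality. We obtain a constant $C_1$ with the following property. For every smooth $h_0\in\cS$ with $|h_0|_*>0$ and every $N\ge N_0(h_0)$, the event
\[
E_N=\big\{|Q_N(h_0)|\ge c|h_0|_*,\ \ \|Q_N\|\le C_1\big\}
\]
satisfies $\PP(E_N\mid\cF_N)\ge1/648$ on $\{B_N\le M\}$. Put $\epsilon=c/(2C_1)$, and consider the event
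\[
E=\{B_\infty\le M\}\cap\bigcap_N\big\{|Z_N(h_0)|\le\epsilon\,|h_0|_*\,\|Z_N\|\big\}.
\]

We claim that $\PP(E)=0$. On $E\cap E_N$ we have
\[
c|h_0|_*\le\tfrac c2|h_0|_*+\big(\epsilon|h_0|_*+\|h_0\|_{\cS}\big)\,\|Z_N-Q_N\|,
\]
so $\PP(E\cap E_N)\to0$ by \eqref{eq:lin}. On the other hand, $\PP(E\mid\cF_N)\to1_E$ in $L^1$ by martingale convergence, and $\PP(E\mid\cF_N)$ vanishes off $\{B_N\le M\}$. Therefore
\[
\PP(E\cap E_N)=\E\big[\PP(E\mid\cF_N)\,\PP(E_N\mid\cF_N)\big]+o(1)\ge\PP(E)/648+o(1),
\]
which proves the claim.

We now discard countably many of these null events. Let $M$ run over the positive integers. For each interval $(r_1,r_2)$ with rational endpoints $0<r_1<r_2<3$, take one $\eta\ge0$ that is positive exactly there. Let $h_0$ run over a countable dense set of smooth functions in $\cS$, omitting those with $|h_0|_*=0$.

Suppose that, for some outcome with $B_\infty\le M$, the implication of Definition~\ref{def:complete} fails for $F$, an interval $I$ and some $h\in\cS$. One of our weights $\eta$ is then supported in $I$ and has $|h|_*>0$. For this weight, $Z_N(h)=0$ for all $N$. Choose $h_0$ so close to $h$ that $|h_0|_*>0$ and $\|h-h_0\|_{\cS}\le\epsilon|h_0|_*$. Then
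\[
|Z_N(h_0)|=|Z_N(h_0-h)|\le\epsilon\,|h_0|_*\,\|Z_N\|
\]
for all $N$, so the outcome has been discarded. This proves the first part of the theorem.

\paragraph{Generic densities.}
After scaling, $K$ lies in the open unit ball. For a rational interval $I$ and an integer $j$, let $\cN_{I,j}$ be the set of continuous $f\ge0$ supported in $K$ for which some $h\in\cS$ satisfies
\[
\|h\|_{\cS}\le j,\qquad\int_{S^2}F(r\omega)h(\omega)\,d\omega=0\ \ (r\in I),\qquad\int_{|x|\in I}F(x)\,h(x/|x|)^2\,dx\ge1 .
\]
These sets contain every $f$ for which the required completeness of $F$ fails. They are closed under uniform limits, because $\cS$ embeds compactly in $L^2(S^2)$.

Let $f_0\in\cC(K)$ be nonzero, let $n\geq0$, and take $s=n+5$. For small $\kappa$, the sum $\sum_ka_k(1+|k|)^n|\gamma_k|$ is as small as we wish with positive probability. By what we have just proved, we can choose such an outcome with $f_0e^G\notin\cN_{I,j}$. For large $N$, the smooth density $f_0e^{G_\le}$ is also outside $\cN_{I,j}$, and it is close to $f_0$ in $C^n$. Hence $\cN_{I,j}\cap\cC(K)$ is nowhere dense in $\cC(K)$.

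Finally, for each rational ball contained in $K$, the functions that vanish on it form a closed nowhere dense subset of $\cC(K)$. So a generic $f$ has support $K$. \qed

\appendix

\section{Phase retrieval for generic smooth densities}

Irreducibility of the Fourier transform is the classical source of uniqueness in multidimensional phase retrieval~\cite{hayes,sanz}. We use it to prove the statement needed in Section~\ref{sec:fxs}.

\begin{theorem}\label{thm:phase}
Let $K$ be a body. For generic $f\in\cC(K)$, every nonnegative measure $g$ with $|\widehat g|=|\widehat f|$ is a translate of $f$ or of $\check f$.
\end{theorem}

We use Bertini's theorem in the following form. Let $Y$ be a smooth irreducible complex variety, and let $Y\to\mathbb{P}^r$ be a morphism whose image has dimension at least two. Then the preimage $Y'$ of a general hyperplane is smooth, reduced and irreducible, and $\pi_1(Y')\to\pi_1(Y)$ is surjective. The last two assertions are~\cite[Theorem~1.1]{fl}.

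\begin{proof}
For a nonzero measure $\mu\ge0$, let $\mu^\circ$ be $\mu$ scaled to mass one and translated to have centroid zero. Let $\cN_j$ be the set of nonzero $f\in\cC(K)$ for which there is $g\ge0$ with $|\widehat g|=|\widehat f|$ and
\[
\sup_{|\xi|\le1}\big|\widehat{g^\circ}(\xi)-\widehat{f^\circ}(\pm\xi)\big|\ge1/j\qquad\text{for both signs.}
\]
By analyticity, the conclusion holds for every nonzero $f$ outside $\bigcup_j\cN_j$. Since $A_g=A_f$, the supports of $g$ and $f$ have the same diameter. The measures $g^\circ$ therefore range over a weakly compact set, and $\cN_j$ is closed in $\cC(K)\setminus\{0\}$. It remains to show that its complement is dense.

\paragraph{Approximation.}
Every $f\in\cC(K)$ vanishes to infinite order outside the interior of $K$. Multiplying by standard cutoff functions, we reduce to approximating a nonzero $f$ with compact support in the interior. Let $\phi$ be a smooth radial probability density supported in the unit ball, and put $\phi_\delta(x)=\delta^{-3}\phi(x/\delta)$. For small $\delta$, the function $f*\phi_\delta$ is close to $f$ in $\cC(K)$. With $\delta$ fixed, it is the limit in $\cC(K)$, as $a\to0$, of the Riemann sums
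\[
f'=\mu*\phi_\delta,\qquad\mu=\sum_{k\in S}c_k\delta_{ak},\qquad S=\{k\in\ZZ^3:f(ak)>0\},\qquad c_k=a^3f(ak).
\]

For small $a$, the set $S$ contains a lattice point together with its nearest neighbors. So the monomials $z^k$, $k\in S$, map $(\CC^*)^3$ injectively into projective space. After an arbitrarily small real perturbation of the $c_k$, Bertini's theorem applies to the hypersurface $\sum_kc_kz^k=0$. Its preimage under the universal covering $\CC^3\to(\CC^*)^3$, $z_n=e^{-ia\zeta_n}$, is connected, by the surjectivity on fundamental groups. Thus the zero set of the entire function $\widehat\mu$ is a connected complex manifold, on which $\widehat\mu$ vanishes to order one.

\paragraph{The approximants avoid $\cN_j$.}
Suppose that $g\ge0$ and $|\widehat g|=|\widehat{f'}|$. On $\CC^3$ we have
\[
\widehat{g^\circ}(\zeta)\,\widehat{g^\circ}(-\zeta)=\widehat{\mu^\circ}(\zeta)\,\widehat{\mu^\circ}(-\zeta)\,\widehat\phi(\delta\zeta)^2 .
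\]
One of the two factors on the left vanishes on the whole zero set of $\widehat\mu$. After replacing $g$ by $\check g$ if necessary, $\Psi=\widehat{g^\circ}/\widehat{\mu^\circ}$ is entire, and
\[
\Psi(\zeta)\Psi(-\zeta)=\widehat\phi(\delta\zeta)^2,\qquad \Psi(0)=1,\qquad\nabla \Psi(0)=0 .
\]
Let $\omega$ be a real unit vector. The function $z\mapsto \Psi(z\omega)$ is an entire quotient of functions of exponential type, so it has order at most one. Hadamard's theorem gives
\[
\Psi(z\omega)=\prod_n(1-z/z_n)\,e^{z/z_n}.
\]
Counted with multiplicity, the $z_n$ are among the zeros of $\widehat\phi(\delta z\omega)^2$. Hence $\sum_n|z_n|^{-2}\le C\delta^2$, where $C$ depends only on $\phi$. For small $\delta$ and real $|\xi|\le1$, both $\Psi(\xi)$ and $\widehat\phi(\delta\xi)$ are therefore $1+O(\delta^2)$, uniformly in $\mu$ and $g$. Since $|\widehat{\mu^\circ}(\xi)|\le1$,
\[
\sup_{|\xi|\le1}\big|\widehat{g^\circ}(\xi)-\widehat{(f')^\circ}(\xi)\big|=O(\delta^2).
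\]
If $\delta$ was chosen small enough in terms of $j$, then $f'\notin\cN_j$.
\end{proof}

\end{document}
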